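\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\jx}{\langle x\rangle}
\numberwithin{equation}{section}

\title[Large Outgoing Solutions]{A Short Construction of Large Outgoing
Solutions to Supercritical Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main result of Beceanu and Soffer on the wave
equation in $\R^{3+1}$
$$
u_{tt}-\Delta u\pm|u|^Nu=0:
$$
there are radial initial data, arbitrarily large in the critical Lebesgue
norm, whose solutions are large, global forward in time, and dispersive.
The proof consists of one integration in null coordinates and one contraction
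in a weighted supremum norm. It applies to every real $N>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main results}
We study real-valued solutions on $\R^3\times[0,\infty)$ of
\begin{equation}\label{nlw}
u_{tt}-\Delta u\pm|u|^Nu=0,\quad u(0)=u_0,\quad u_t(0)=u_1.
\end{equation}
Either sign is allowed throughout. The symmetry
$u\mapsto\lambda^{2/N}u(\lambda x,\lambda t)$ preserves the $L^{p_c}$ norm of
$u_0$, where $p_c=3N/2$, so this norm cannot be made small by rescaling. The
equation is energy-supercritical when $N>4$.

Beceanu and Soffer \cite{BeSo1} found global solutions for which this norm is
arbitrarily large. Our purpose is to give a simpler proof of their theorem,
using the class of data they introduced.

\begin{definition}
Radial data $(u_0,u_1)$ are \emph{outgoing} when $ru_1=-(ru_0)_r$.
\end{definition}

We first show that, for outgoing data in the unit ball, global existence is
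guaranteed by the smallness of a single one-dimensional integral.

\begin{theorem}\label{global}
Let $N>2$. Let $(u_0,u_1)$ be outgoing, with $u_0$ smooth and supported in
$\{|x|\leq1\}$, and suppose that
\begin{equation}\label{small}
\epsilon:=\Big(\int_0^1|u_0(r)|^{N+1}\dd r\Big)^{1/(N+1)}\leq\frac1{20}.
\end{equation}
Then \eqref{nlw} has a unique solution $u$ on $\R^3\times[0,\infty)$. If $v$ is
the free wave with the same data, then
\begin{equation}\label{close}
|u-v|\leq\frac{\epsilon\,\chi_{\{r\leq t+1\}}}{(2+t+r)(2+t-r)^{N-1}}.
\end{equation}
\end{theorem}

\subsection{Large solutions}
Since $p_c>N+1$ for $N>2$, condition \eqref{small} places no bound on the
critical norm. This leads to the theorem that Beceanu and Soffer designate as
their main result, \cite[Theorem 1.6]{BeSo1}.

\begin{theorem}[Main result]\label{main}
Let $N>2$ be real and let $L>0$. There are radial data $(u_0,u_1)$ with
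$\|u_0\|_{L^{p_c}}\geq L$ for which the solution $u$ of \eqref{nlw} exists for
all $t\geq0$, satisfies
\begin{equation}\label{upper}
\|u\|_{\jx^{-1}L^\infty_{t,x}}+\|u\|_{\jx^{-1}L^\infty_xL^1_t}<\infty,
\end{equation}
and obeys the lower bound
\begin{equation}\label{lower}
\sup_{t\geq0}u(x,t)\geq L\jx^{-1}\quad\text{for every }x\in\R^3.
\end{equation}
\end{theorem}

In \cite{BeSo1}, $N$ is an even integer and $u_0$ is a step function on a thin
shell at radius $1$. Inside the unit ball that solution stays small, so the
example gives \eqref{lower} for $|x|\geq1$. We add a bump at the origin to
obtain it for all $x$. Our data are outgoing and have finite energy.

The proof in \cite{BeSo1} writes $u=v+w$ and expands $(v+w)^{N+1}$. It
estimates the terms containing $v$ through a product formula for wave
propagators, and the term $w^{N+1}$ through the Newtonian potential. The
iteration is then carried out in each of the two norms in \eqref{upper}.

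Here we bound the whole solution by one envelope, a function of $t-r$ divided
by $2+t+r$. Duhamel's formula sees only the $L^{N+1}$ norm of that function,
however tall it is. Thus no expansion is needed, and one inequality gives both
the invariance of the envelope and the contraction. Both norms in
\eqref{upper} are read off from the envelope at the end.

\subsection{History of the problem}
Weighted pointwise estimates for \eqref{nlw} go back to John \cite{Joh}, who
used them to prove global existence for small data. Szpak \cite{Szp} gave a
short proof of such an estimate in null coordinates. Lemma \ref{duhamel} below
is a variant of \cite[Lemma 1]{Szp}, proved in the same way, in which an
arbitrary integrable function replaces the power of $\langle t-r\rangle$. The
contraction follows John's scheme.

The outgoing condition, formula \eqref{free}, the thin shell, and the role of
the exponent $N+1$ all come from \cite{BeSo1}. Pointwise domination of
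solutions is also the theme of \cite{BeSo2}, where the majorants are positive
solutions of the focusing equation. The contribution of this note is to
combine these ideas by building the profile of the large data into the weight.

Other large global solutions of supercritical wave equations were constructed
by Krieger--Schlag \cite{KrSc}, Luk--Oh--Yang \cite{LOY}, and Miao \cite{Mia}.
Recently Dong--Wyatt--Zhao \cite{DWZ} used vector fields to treat nonradial
data with a short pulse component. Their data are large in Sobolev norms, but
small in $L^{p_c}$.

Section \ref{notations} recalls the classical solution formulas, which are the
only facts about the wave equation that we take without proof. Section
\ref{linear} contains two linear estimates, and Section \ref{proofs} proves
the theorems.

\section{Notations}\label{notations}
We write $r=|x|$ and $\jx=(1+r^2)^{1/2}$, and regard radial functions as
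functions of $r$. The norm of $\jx^{-1}L^\infty_xL^q_t$ is
$\operatorname{ess\,sup}_x\jx\|u(x,\cdot)\|_{L^q(0,\infty)}$, and
$\jx^{-1}L^\infty_{t,x}$ is the case $q=\infty$. We use the shifted null
coordinates and the weight
$$
a=2+t-r,\qquad b=2+t+r,\qquad m(a)=a^{1-N}\chi_{\{a\geq1\}}.
$$
In this notation the right side of \eqref{close} is $\epsilon\,m(a)/b$.

Let $KF$ solve $w_{tt}-\Delta w=F$ with zero data, and let $v$ be the free wave
with data $(u_0,u_1)$. For radial functions, multiplication by $r$ followed by
odd extension gives the one-dimensional wave equation. So for $r>0$
d'Alembert's formula reads
\begin{align}
2r\,v(r,t)&=f(r+t)+f(r-t)+\int_{|r-t|}^{r+t}\rho\,u_1(\rho)\dd\rho,
\label{dalembert}\\
2r\,KF(r,t)&=\int_0^t\int_{|r-t+s|}^{r+t-s}\rho\,F(\rho,s)\dd\rho\dd s,
\label{radialK}
\end{align}
where $f(\sigma)=\sigma u_0(|\sigma|)$. In particular, $KF$ is continuous for
$r>0$ when $F$ is bounded and radial. The axis $r=0$ is a null set, and we
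estimate functions only for $r>0$.

As in \cite{BeSo1}, solutions of \eqref{nlw} are understood in the mild sense:
$$
u=v+KG(u),\qquad G(u):=\mp|u|^Nu.
$$
We require them to be bounded on each strip $\R^3\times[0,T]$. Such solutions
are unique, by Gronwall's lemma and the consequence
$\|KF(t)\|_{L^\infty}\leq\int_0^t(t-s)\|F(s)\|_{L^\infty}\dd s$ of Kirchhoff's
formula.

\section{Pointwise bounds for the linear flow}\label{linear}
We begin with the free evolution of outgoing data.

\begin{lemma}\label{outgoing}
Let $(u_0,u_1)$ be outgoing, with $u_0$ smooth and supported in
$\{|x|\leq1\}$. Then
\begin{equation}\label{free}
v(r,t)=\frac{r-t}{r}\,u_0(r-t)\ \text{ for }r\geq t,\qquad
v(r,t)=0\ \text{ for }r\leq t.
\end{equation}
Moreover $|v|\leq4g(a)/b$, where $g(a):=|u_0(2-a)|\,\chi_{\{1\leq a\leq2\}}$.
\end{lemma}

\begin{proof}
Since $\rho u_1(\rho)=-f'(\rho)$, formula \eqref{dalembert} becomes
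$2rv=f(r-t)+f(|r-t|)$. This is \eqref{free}, because $f$ is odd. Where
$v\neq0$ we have $0\leq r-t\leq\min(1,r)$, and hence
$b\,(r-t)/r\leq(2+2r)\min(1/r,1)\leq4$.
\end{proof}

The next estimate depends only on the integral of the source in the variable
$a$, and not on its height.

\begin{lemma}\label{duhamel}
Let $N\geq2$, and let $h\geq0$ be an integrable function that vanishes on
$(-\infty,1)$. If $F$ is radial and $|F|\leq h(a)\,b^{-N-1}$, then
$$
|KF|\leq\frac12\|h\|_{L^1}\,\frac{m(a)}{b}.
$$
\end{lemma}

\begin{proof}
In \eqref{radialK} put $\alpha=2+s-\rho$ and $\beta=2+s+\rho$. Then
$d\rho\dd s=\frac12\dd\alpha\dd\beta$ and $\rho\leq\beta$, and the domain of
integration lies in $\{\alpha\leq a\leq\beta\leq b\}$. If $a<1$, then
$h(\alpha)=0$ on this set, so $KF=0$. If $a\geq1$, we use
$\beta^{-N}\leq a^{2-N}\beta^{-2}$ and $b-a=2r$ to get
\[
|KF|\leq\frac{\|h\|_{L^1}}{4r}\int_a^b\beta^{-N}\dd\beta
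\leq\frac{\|h\|_{L^1}}{4r}\,a^{2-N}\,\frac{b-a}{ab}
=\frac12\|h\|_{L^1}\,\frac{a^{1-N}}{b}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{global}]
Set $H=4g+\epsilon m$. This function is bounded and vanishes on $(-\infty,1)$.
Since $\|g\|_{L^{N+1}}=\epsilon$ and $\int m^{N+1}=1/(N^2-2)<1$, we have
$\|H\|_{L^{N+1}}\leq5\epsilon$.

Let $X$ be the set of continuous functions $u(r,t)$ on $\{r>0,\ t\geq0\}$ such
that $|u|\leq H(a)/b$. Define the distance between $u,\tilde u\in X$ to be the
least $d\geq0$ for which $|u-\tilde u|\leq d\,H(a)/b$. Then $X$ is a complete
metric space.

For $u,\tilde u\in X$ at distance $d$, the mean value theorem gives
$$
|G(u)-G(\tilde u)|\leq(N+1)\,d\,H(a)^{N+1}\,b^{-N-1}.
$$
By Lemma \ref{duhamel},
\begin{equation}\label{key}
|KG(u)-KG(\tilde u)|\leq\frac d2\,(N+1)(5\epsilon)^{N+1}\,\frac{m(a)}b
\leq\frac d2\cdot\frac{\epsilon\,m(a)}b,
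\end{equation}
because $5(N+1)(5\epsilon)^N\leq5(N+1)4^{-N}\leq1$ for $N\geq2$.

Taking $\tilde u=0$, so that $d\leq1$, we obtain
$|KG(u)|\leq\epsilon\,m(a)/b$. Together with Lemma \ref{outgoing}, this shows
that $u\mapsto v+KG(u)$ maps $X$ into itself. Since $\epsilon m\leq H$,
inequality \eqref{key} also shows that this map is a contraction with ratio
$1/2$. Its fixed point is a bounded global solution of \eqref{nlw}, and
$u-v=KG(u)$ satisfies \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\phi\in C_c^\infty((-2,2))$ with $0\leq\phi\leq1$ and $\phi=1$ on
$[-1,1]$. Since $p_c>N+1$, we can also fix $\theta$ with
$1/p_c<\theta<1/(N+1)$. For $0<2\eta<\delta<1/2$, take the outgoing data
determined by
$$
u_0(r)=(L+1)\,\phi\Big(\frac r\delta\Big)
+\eta^{-\theta}\phi\Big(\frac{r-\delta}\eta\Big).
$$
This function is smooth on $\R^3$ and supported in the unit ball, and
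\begin{gather*}
\epsilon\leq(L+1)(2\delta)^{1/(N+1)}+\eta^{-\theta}(4\eta)^{1/(N+1)},\\
\|u_0\|_{L^{p_c}}^{p_c}\geq4\pi\delta^2\eta^{1-\theta p_c},\qquad
u_0(\delta)\geq\eta^{-\theta}.
\end{gather*}
Choosing first $\delta$ and then $\eta$ small, we arrange that
$$
\epsilon\leq1/20,\qquad\|u_0\|_{L^{p_c}}\geq L,\qquad
\delta\,u_0(\delta)\geq L+1.
$$

Theorem \ref{global} provides a global solution $u$. As $b\geq\jx$, Lemma
\ref{outgoing} and \eqref{close} give
$$
\jx\,|u(x,t)|\leq(4g+\epsilon m)(2+t-r).
$$
The function $4g+\epsilon m$ is bounded, and it is integrable because $N>2$.
This proves \eqref{upper}.

It remains to check \eqref{lower}. If $|x|\leq\delta$, then
$u(x,0)=u_0(x)\geq L$. If $r=|x|>\delta$, then at the time $t=r-\delta$ we have,
by \eqref{free} and \eqref{close},
\[
u(x,t)\geq\frac{\delta\,u_0(\delta)}r-\frac\epsilon b
\geq\frac{L+1}{\jx}-\frac1{\jx}=\frac L{\jx}.\qedhere
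\]
\end{proof}

\begin{thebibliography}{BeSo2}

\bibitem[BeSo1]{BeSo1} M.\ Beceanu, A.\ Soffer, \emph{Large outgoing solutions
to supercritical wave equations}, Int.\ Math.\ Res.\ Not.\ (2018),
arXiv:1601.06335.

\bibitem[BeSo2]{BeSo2} M.\ Beceanu, A.\ Soffer, \emph{A positivity criterion
for the wave equation and global existence of large solutions},
arXiv:1605.07713.

\bibitem[DWZ]{DWZ} S.\ Dong, Z.\ Wyatt, J.\ Zhao, \emph{Global dynamics of a
supercritical wave equation in a large data regime}, arXiv:2605.15662.

\bibitem[Joh]{Joh} F.\ John, \emph{Blow-up of solutions of nonlinear wave
equations in three space dimensions}, Manuscripta Math.\ 28 (1979),
pp.\ 235--268.

\bibitem[KrSc]{KrSc} J.\ Krieger, W.\ Schlag, \emph{Large global solutions for
energy supercritical nonlinear wave equations on $\R^{3+1}$}, J.\ Anal.\
Math.\ 133 (2017), pp.\ 91--131.

\bibitem[LOY]{LOY} J.\ Luk, S.-J.\ Oh, S.\ Yang, \emph{Solutions to the
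Einstein-scalar-field system in spherical symmetry with large bounded
variation norms}, arXiv:1605.03893.

\bibitem[Mia]{Mia} S.\ Miao, \emph{On large future-global-in-time solutions to
energy-supercritical nonlinear wave equation}, in Nonlinear Dispersive Waves
and Fluids, Contemp.\ Math.\ 725, Amer.\ Math.\ Soc., 2019, pp.\ 187--214.

\bibitem[Szp]{Szp} N.\ Szpak, \emph{Simple proof of a useful pointwise estimate
for the wave equation}, arXiv:0708.2801.

\end{thebibliography}
\end{document}
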